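\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}
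\DeclareMathOperator{\diag}{diag}

\title{The elementary length of a generic matrix in $\SL_n(\CC[x])$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of van der Kallen, there is no bound on the number of elementary matrices needed to write an element of $\SL_n(\CC[x])$. We determine this number for a generic matrix of degree $d$: it is $\binom n2d+O_n(1)$. Allowing elementary matrices of larger size does not change the answer. More generally, we compute the length of the generic matrix in every Cartan double coset at infinity, up to an error depending only on $n$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be a field and $n\geq2$. Every $M\in\SL_n(k[x])$ is a product of elementary matrices $e_{ij}(a)=1+aE_{ij}$, with $i\neq j$ and $a\in k[x]$. The least number of factors is the \emph{elementary length} $\ell(M)$. No restriction is placed on the degrees of the polynomials $a$. If the factors may be taken in $\SL_m(k[x])$ for any $m\geq n$, we get the \emph{stable length} $\ell_\infty(M)\leq\ell(M)$.

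For $n=2$, the Euclidean algorithm factors a matrix of degree $d$ in at most $d+O(1)$ steps. For $n\geq3$, arithmetic can give much shorter factorizations. The length is bounded on $\SL_n(\ZZ)$ by Carter and Keller \cite{CK}, and on $\SL_n(\mathbb F_q[x])$ by Nica \cite{Nica}. Large fields behave differently.

\begin{theorem}[van der Kallen \cite{vdK}]
If $k$ has infinite transcendence degree over its prime field, then $\ell$ is unbounded on $\SL_n(k[x])$.
\end{theorem}

His proof attaches classes in $K_2(k)$ to polynomial matrices and bounds the number of symbols in them from below. Dennis and Vaserstein \cite{DV} showed that the commutator length is unbounded too, and Erovenko \cite{Ero} gave an explicit proof of van der Kallen's theorem. Two problems remain. The first is the quantitative form of the theorem.

\begin{problem}\label{prob:growth}
How does the elementary length in $\SL_n(\CC[x])$ depend on the degree?
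\end{problem}

The second goes back to \cite{vdK}. For $\ZZ[x]$, it became prominent through Shalom's work on property (T) \cite{Sha}.

\begin{problem}\label{prob:small}
For $n\geq3$, is $\ell$ bounded on $\SL_n(\QQ[x])$, or on $\SL_n(\ZZ[x])$?
\end{problem}

Row reduction gives $\ell(M)\leq n(n-1)d+O_n(1)$ in degree $d$ (Remark \ref{rem:worst}). The arguments cited above give lower bounds for specially constructed matrices. We know of no earlier result in which the upper and lower bounds have the same leading term when $n\geq3$. In this article we solve Problem \ref{prob:growth} for generic matrices, up to a bounded error. We do not settle Problem \ref{prob:small}; what we obtain towards it is Corollary \ref{cor:small}.

\subsection*{Results}

From now on, all fields have characteristic $0$. For $M\in\SL_n(k[x])$, let $\delta_j(M)$ be the largest degree of a $j\times j$ minor of $M$, and define the \emph{height}
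\[
h(M):=\delta_1(M)+\cdots+\delta_{n-1}(M).
\]
We call $M$ \emph{generic} if the field generated by its coefficients has the largest transcendence degree that the numbers $\delta_j(M)$ allow (Definition \ref{def:generic}). Over $\CC$, with the $\delta_j$ fixed, this excludes countably many subvarieties of smaller dimension.

\begin{maintheorem}[Theorem \ref{thm:main}]
There is a constant $C_n$, depending only on $n$, such that every generic $M\in\SL_n(k[x])$ satisfies
\[
h(M)-\tfrac52n^2\ \leq\ \ell_\infty(M)\ \leq\ \ell(M)\ \leq\ h(M)+C_n .
\]
In particular, a generic matrix of degree $d$ has length and stable length $\binom n2d+O_n(1)$.
\end{maintheorem}

So the optimal length is half of the row reduction bound. For $n=2$, the theorem says that the Euclidean algorithm is generically optimal up to an additive constant, however many auxiliary rows and columns are available.

Both inequalities come from one invariant. We attach to $M$ an absolute differential form $\Theta(M)\in\Lambda^2\Omega_{k/\QQ}$, which is a differential version of van der Kallen's class. Its rank $r(M)$ is at most $2\ell_\infty(M)$. On a dense torus in the open Bruhat cell, the form has an explicit logarithmic leading term. This gives the following.

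\begin{proposition}[Proposition \ref{prop:genericrank}. Generic rank]
If $M$ is generic, then $r(M)\geq2h(M)-5n^2$.
\end{proposition}

The rank also controls the length from above.

\begin{proposition}[Proposition \ref{prop:upper}. Reduction]
Put $\Delta(M):=\max\{0,2h(M)-r(M)\}$. Every $M\in\SL_n(k[x])$ satisfies
\[
\ell(M)\leq h(M)+O_n(1+\Delta(M)).
\]
\end{proposition}

To prove this, we pass from $\SL_n$ to $\SL_{n-1}$ by solving one B\'ezout equation, as in the usual stable range argument \cite{Bass}. The step takes boundedly many operations. It raises the height by a bounded amount if the syzygies of the relevant polynomials have nearly equal degrees. Large rank forces this to happen, and the rank changes little in each step. Thus a generic matrix is carried to a $2\times2$ matrix of essentially the same height.

\subsection*{Organization}

Section \ref{sec:lattices} recalls the affine Grassmannian and constructs generic matrices. Section \ref{sec:forms} defines $\Theta$. Section \ref{sec:cell} estimates its rank on a Bruhat cell. Section \ref{sec:length} gives the reduction, then the main theorem and its consequences.

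\section{Polynomial matrices and lattices}\label{sec:lattices}

General references for this section are \cite{IM} and \cite[Ch.~XIII]{Kum}. Put
\[
K:=k((x^{-1})),\qquad \fo:=k[[x^{-1}]],\qquad \fm:=x^{-1}\fo .
\]
For a matrix or a tuple $M$ of polynomials, $\QQ(M)$ denotes the field generated by all the coefficients. Transcendence degrees are taken over $\QQ$.

\subsection{The type at infinity}

By the theory of elementary divisors, each $M\in\SL_n(K)$ lies in a unique double coset
\[
\SL_n(\fo)\,\diag(x^{\lambda_1},\dots,x^{\lambda_n})\,\SL_n(\fo),\qquad \lambda_1\geq\cdots\geq\lambda_n,\quad \textstyle\sum_i\lambda_i=0 .
\]
We call $\lambda$ the \emph{type} of $M$. We have $\delta_j(M)=\lambda_1+\cdots+\lambda_j$, so
\[
h(M)=h(\lambda):=\tfrac12\sum_{i<j}(\lambda_i-\lambda_j).
\]
The lattices $M\fo^n\subset K^n$, for $M$ of type $\lambda$, form an orbit $\Gr^\lambda$ in the affine Grassmannian. It is a geometrically irreducible $\QQ$-variety of dimension $2h(\lambda)$.

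Let $X_\lambda$ be the $\QQ$-variety of polynomial matrices of determinant $1$ and type $\lambda$. Since $k[x]\cap\fo=k$, the nonempty fibers of
\begin{equation}\label{eq:toGr}
X_\lambda\longrightarrow\Gr^\lambda,\qquad M\longmapsto M\fo^n,
\end{equation}
are the cosets $M\cdot\SL_n$ of the group of constant matrices. Hence $\dim X_\lambda\leq2h(\lambda)+n^2-1$.

\subsection{Bruhat cells}

Let $I\subset\SL_n(\fo)$ be the group of matrices that are upper triangular modulo $\fm$. Let $I_1\subset I$ consist of those that are upper unitriangular modulo $\fm$. The affine Weyl group has simple reflections $s_0,\dots,s_{n-1}$. The corresponding pairs of root subgroups are
\[
a_i(c):=e_{i,i+1}(c),\quad y_i(t):=e_{i+1,i}(t)\quad(i\neq0),\qquad
a_0(c):=e_{n1}(cx^{-1}),\quad y_0(t):=e_{1n}(tx).
\]
For $t\in k^\times$, a computation in $\SL_2$ gives
\begin{equation}\label{eq:sl2}
y_i(t)=a_i(t^{-1})\,m_i(t)\,a_i(t^{-1}).
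\end{equation}
Here $m_i(t)$ is the image of $\left(\begin{smallmatrix}0&-t^{-1}\\ t&0\end{smallmatrix}\right)$ in the $i$-th root $\SL_2$. It is a monomial matrix representing $s_i$.

We use the following standard facts.
\begin{enumerate}
\item[(B1)] For each $i$, every element of $I_1$ has the form $a_i(c)u$, with $c\in k$ and $u\in I_1\cap s_iI_1s_i^{-1}$.
\item[(B2)] If a monomial matrix $N$ represents $w$, and $ws_i>w$, then $Na_i(c)N^{-1}\in I_1$.
\item[(B3)] If $w=s_{i_1}\cdots s_{i_L}$ is reduced, then multiplication is a bijection
\[
Is_{i_1}I\times^I\cdots\times^IIs_{i_L}I/I\longrightarrow IwI/I .
\]
\item[(B4)] For each $\lambda$ there is an element $w_\lambda$ of length $2h(\lambda)$ such that $Iw_\lambda I/I$ maps bijectively onto the open $I$-orbit in $\Gr^\lambda$.
\end{enumerate}

\subsection{Generic matrices}

Fix a reduced word $(i_1,\dots,i_L)$ for $w_\lambda$, where $L=2h(\lambda)$. For $t\in(k^\times)^L$, set
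\begin{equation}\label{eq:Mt}
M_t:=y_{i_1}(t_1)\cdots y_{i_L}(t_L)\in\SL_n(k[x]).
\end{equation}

\begin{lemma}\label{lem:chart}
The morphism $\mathbb G_m^L\times\SL_n\to X_\lambda$, $(t,g)\mapsto M_tg$, is well defined and injective. Its image is dense in the unique irreducible component of $X_\lambda$ of dimension $2h(\lambda)+n^2-1$.
\end{lemma}

\begin{proof}
By \eqref{eq:sl2} and (B3), we have $M_t\in Iw_\lambda I$, so $M_t$ has type $\lambda$. The lattice $M_tg\fo^n=M_t\fo^n$ determines $M_tI$ by (B4). By (B3), this determines all the cosets $y_{i_1}(t_1)\cdots y_{i_j}(t_j)I$. The map $c\mapsto y_i(c)I$ is injective, so we recover $t_1,\dots,t_L$ in turn, and then $g$.

For uniqueness, work over $\overline\QQ$. A component of the stated dimension is stable under the connected group $\SL_n$, so it is a union of fibers of \eqref{eq:toGr}. By dimension, it dominates $\Gr^\lambda$. Two such components contain the same fibers over a dense open subset, and therefore coincide.
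\end{proof}

\begin{definition}\label{def:generic}
A matrix $M\in\SL_n(k[x])$ of type $\lambda$ is \emph{generic} if $\trdeg\QQ(M)=2h(\lambda)+n^2-1$. A \emph{generic matrix of degree $d$} is a generic matrix of type $(d,\dots,d,-(n-1)d)$.
\end{definition}

Among the types with $\lambda_1\leq d$, the type $(d,\dots,d,-(n-1)d)$ is the only one of maximal height, and that height is $\binom n2d$.

\smallskip
\noindent\textbf{Note}: by Lemma \ref{lem:chart}, all generic matrices of a given type lie over the same point of the $\QQ$-scheme $X_\lambda$. Hence any two of them correspond under an isomorphism of their coefficient fields.

\section{Elementary words and two-forms}\label{sec:forms}

\subsection{A central extension}

Let $\Omega:=\Omega_{k/\QQ}$. We apply $\dd:k\to\Omega$ to polynomials and Laurent series coefficient by coefficient, so $\dd x=0$.

The \emph{rank} of $\alpha\in\Lambda^2V$ is the least dimension of a subspace $W\subset V$ with $\alpha\in\Lambda^2W$. Equivalently, it is the rank of the alternating matrix of $\alpha$. It is subadditive. It is unchanged by extending scalars or by enlarging $V$.

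Let $R=k[x]$. When $k$ is finitely generated, we also allow $R=K$. For invertible matrices $a,b$ over $R$, define
\[
\langle a|b\rangle:=\tr\bigl(a^{-1}\dd a\wedge\dd b\,b^{-1}\bigr)\in R\otimes_k\Lambda^2\Omega .
\]
This is the form underlying the fusion product of \cite{AMM}. Mellit \cite{Mel} uses it on braid and character varieties. Expanding $\dd(ab)$ and $\dd(bc)$ gives
\[
\langle a|b\rangle+\langle ab|c\rangle=\langle b|c\rangle+\langle a|bc\rangle .
\]
Therefore $\widehat G(R):=\GL_\infty(R)\times(R\otimes_k\Lambda^2\Omega)$ is a central extension of $\GL_\infty(R)$, with product
\[
(a,\alpha)(b,\beta):=(ab,\ \alpha+\beta+\langle a|b\rangle).
\]
Write $[a]:=(a,0)$, and define $\omega(g_1,\dots,g_N)$ by
\[
[g_1]\cdots[g_N]=\bigl(g_1\cdots g_N,\ \omega(g_1,\dots,g_N)\bigr).
\]
A product of two strictly upper triangular matrices has trace $0$. Hence
\begin{equation}\label{eq:isotropic}
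\langle a|b\rangle=0\quad\text{if $a$ and $b$ are upper unitriangular for the same ordering of the basis.}
\end{equation}

\subsection{The invariant of a polynomial matrix}

We need one result from $K$-theory: for a field $k$, the natural map $K_2(k)\to K_2(k[x])$ is an isomorphism \cite[\S6]{Qui}. Here $K_2(R)$ is the kernel of the map from the stable Steinberg group $\St(R)$ to $\GL_\infty(R)$. The idea of combining this with evaluation at two points is due to van der Kallen \cite{vdK}.

\begin{lemma}\label{lem:invariant}
Let $M\in\SL_n(k[x])$, and write $M=g_1\cdots g_N$ with elementary matrices $g_j$ of any size. Then
\[
\Theta(M):=\omega(g_1,\dots,g_N)\big|_{x=1}-\omega(g_1,\dots,g_N)\big|_{x=0}\ \in\ \Lambda^2\Omega
\]
does not depend on the factorization.
\end{lemma}

\begin{proof}
The generators occurring in any one Steinberg relation are all upper unitriangular for a suitable ordering of the basis. By \eqref{eq:isotropic}, the elements $[e_{ij}(a)]$ satisfy these relations. We obtain a homomorphism $\St(k[x])\to\widehat G(k[x])$.

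Two words with product $M$ differ in $\St(k[x])$ by an element of $K_2(k[x])=K_2(k)$. That element is represented by a word with constant entries. Its image is therefore $(1,\alpha)$ with $\alpha$ independent of $x$, and $\alpha$ cancels in $\Theta(M)$.
\end{proof}

\begin{definition}
We denote by $r(M)$ the rank of $\Theta(M)$.
\end{definition}

\begin{lemma}\label{lem:rank}
Let $M\in\SL_n(k[x])$.
\begin{enumerate}
\item $r(M)\leq2\ell_\infty(M)$.
\item $r(M)$ can be computed over $\QQ(M)$. In particular, $r(M)\leq\trdeg\QQ(M)$.
\item Multiplying $M$ on either side by an elementary matrix changes $r(M)$ by at most $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a_1,\dots,a_N$ be the off-diagonal entries of the factors of $M$. Then $\Theta(M)\in\Lambda^2W$, where $W$ is spanned by the $2N$ forms $\dd(a_j(0))$ and $\dd(a_j(1))$.

(2) Put $k_0=\QQ(M)$. The ring $k_0[x]$ is Euclidean, so $M$ has a factorization over it. In characteristic $0$, the map $k\otimes_{k_0}\Omega_{k_0/\QQ}\to\Omega$ is injective, and its source has dimension $\trdeg k_0$.

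(3) For $E=e_{ij}(a)$ we have
\[
\Theta(EM)-\Theta(M)=\langle E|M\rangle\big|_{x=0}^{x=1},\qquad
\langle E|M\rangle=\dd a\wedge(\dd M\,M^{-1})_{ji}.
\]
Each of the two values has rank at most $2$. Right multiplication is treated in the same way.
\end{proof}

\section{The two-form on a Bruhat cell}\label{sec:cell}

Let $k=\QQ(t_1,\dots,t_L)$, with independent variables $t_j$, and let $M_t$ be as in \eqref{eq:Mt}. We use the basis $\dd\log t_1,\dots,\dd\log t_L$ of $\Omega$. Abbreviate
\[
Y_j:=y_{i_j}(t_j),\qquad S_j:=m_{i_j}(t_j),\qquad N_j:=S_1\cdots S_j .
\]
The word $(Y_1,\dots,Y_L)$ will be compared with the monomial word $(S_1,\dots,S_L)$ near $x=\infty$.

\subsection{The monomial word}

The following matrix is the familiar one attached to a reduced word; compare \cite{DKP}.

\begin{lemma}\label{lem:monomial}
The form $\omega_0:=\omega(S_1,\dots,S_L)$ is independent of $x$ and has rank at least $L-n+1$.
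\end{lemma}

\begin{proof}
We have $N_{q-1}(\dd S_q\,S_q^{-1})N_{q-1}^{-1}=H_q\,\dd\log t_q$. Here $H_q$ is a diagonal matrix with one entry $1$, one entry $-1$, and all other entries $0$. Hence $\dd N_q\,N_q^{-1}=\sum_{p\leq q}H_p\,\dd\log t_p$, and
\[
\omega_0=\sum_q\langle N_{q-1}|S_q\rangle=\sum_{p<q}\tr(H_pH_q)\ \dd\log t_p\wedge\dd\log t_q .
\]
The Gram matrix $\Gamma=(\tr H_pH_q)_{p,q}$ has rank at most $n-1$, and its diagonal entries equal $2$. Write $\Gamma=A+A^{\mathsf T}$ with $A$ upper unitriangular. The alternating matrix of $\omega_0$ is $A-A^{\mathsf T}=2A-\Gamma$. Since $A$ is invertible, the claim follows.
\end{proof}

\subsection{Moving the unipotent factors}

Write $\equiv$ for equality in $\widehat G(K)$ modulo the central subgroup $\{1\}\times(\fm\otimes\Lambda^2\Omega)$.

\begin{lemma}\label{lem:normalform}
There are $u,u'\in I_1$ such that $[Y_1]\cdots[Y_L]\equiv[u]\,[S_1]\cdots[S_L]\,[u']$.
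\end{lemma}

\begin{proof}
For $b\in I_1$, the matrices $b^{-1}\dd b$ and $\dd b\,b^{-1}$ have entries in $\fo\otimes\Omega$, and are strictly upper triangular modulo $\fm$. Let $N$ be a monomial matrix whose nonzero entries have the form $cx^e$, with $c\in k^\times$. Then $N^{-1}\dd N$ and $\dd N\,N^{-1}$ are diagonal, with entries in $\Omega$. Thus, for $b,b'\in I_1$,
\begin{equation}\label{eq:small}
\langle b|b'\rangle,\ \langle b|N\rangle,\ \langle N|b\rangle\ \in\ \fm\otimes\Lambda^2\Omega .
\end{equation}
This gives two rules:
\begin{equation}\label{eq:rules}
[b][b']\equiv[bb'],\qquad [N][b]\equiv[NbN^{-1}][N]\quad\text{if }NbN^{-1}\in I_1 .
\end{equation}
The second rule remains valid with $[N_j]$ replaced by $[S_1]\cdots[S_j]$, because these two elements differ by a central one.

Next, \eqref{eq:sl2} lifts to the equality
\[
[Y_j]=[a_{i_j}(t_j^{-1})]\,[S_j]\,[a_{i_j}(t_j^{-1})].
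\]
Indeed, every one-form that occurs is a multiple of $\dd t_j$, so every two-form vanishes.

We now use induction on $j$. Suppose that
\[
[Y_1]\cdots[Y_{j-1}]\equiv[u]\,[S_1]\cdots[S_{j-1}]\,[u'],
\]
and put $i=i_j$. By (B1), we can write $u'a_i(t_j^{-1})=a_i(c)u''$, with $u''$ and $S_j^{-1}u''S_j$ in $I_1$. By (B2), the matrix $z:=N_{j-1}a_i(c)N_{j-1}^{-1}$ lies in $I_1$. The rules \eqref{eq:rules} then give
\[
[Y_1]\cdots[Y_j]\equiv[uz]\,[S_1]\cdots[S_j]\,[S_j^{-1}u''S_j\,a_i(t_j^{-1})].\qedhere
\]
\end{proof}

\subsection{The generic rank}

\begin{proposition}[Generic rank]\label{prop:genericrank}
Every generic matrix $M$ satisfies $r(M)\geq2h(M)-5n^2$.
\end{proposition}

\begin{proof}
We first treat $M_t$. Put $\omega(x):=\omega(Y_1,\dots,Y_L)\in k[x]\otimes\Lambda^2\Omega$. By Lemma \ref{lem:normalform} and \eqref{eq:small},
\[
\omega(x)=\omega_0+\eta+\langle uN_L|u'\rangle,\qquad\eta\in\fm\otimes\Lambda^2\Omega .
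\]
A nonzero minor of the matrix of $\omega_0$ is the reduction modulo $\fm$ of the same minor for $\omega_0+\eta$. So $\omega_0+\eta$ has rank at least $L-n+1$ over $K$, by Lemma \ref{lem:monomial}. The last term is a sum of $n^2$ products of two one-forms, so its rank is at most $2n^2$. Hence $\omega(x)$ has rank at least $L-n+1-2n^2$ over $K$.

The same bound then holds for $\omega(c)$, for all but finitely many $c\in\QQ^\times$. Consider the automorphism of $k$ that multiplies $t_j$ by $c$ when $i_j=0$ and fixes the other variables. It carries $\omega(1)$ to $\omega(c)$. So the bound holds for $\omega(1)$.

At $x=0$, all the $Y_j$ are lower unitriangular, so $\omega(0)=0$ by \eqref{eq:isotropic}. We conclude that
\[
r(M_t)\geq L-n+1-2n^2 .
\]

Now enlarge $k$ by adjoining the entries of a generic point $g$ of $\SL_n$. By Lemma \ref{lem:chart}, the matrix $M_tg$ is generic of type $\lambda$. Since $g$ is constant in $x$,
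\[
\Theta(M_tg)-\Theta(M_t)=\tr\Bigl(\bigl(M_t^{-1}\dd M_t\bigr)\big|_{x=0}^{x=1}\wedge\dd g\,g^{-1}\Bigr),
\]
which has rank at most $2n^2$. Thus $r(M_tg)\geq2h(\lambda)-5n^2$. By Lemma \ref{lem:rank}(2) and the Note after Definition \ref{def:generic}, all generic matrices of type $\lambda$ have the same value of $r$.
\end{proof}

\section{The elementary length of generic matrices}\label{sec:length}

\subsection{Background on syzygies}

Let $f=(f_1,\dots,f_m)$, $m\geq2$, be polynomials with no common factor, and let $\delta$ be their largest degree. They define an exact sequence on $\PP^1$:
\begin{equation}\label{eq:syz}
0\longrightarrow\bigoplus_{i=1}^{m-1}\cO(-\mu_i)\longrightarrow\cO^m\xrightarrow{\ f\ }\cO(\delta)\longrightarrow0,
\end{equation}
where $0\leq\mu_1\leq\cdots\leq\mu_{m-1}$ and $\sum_i\mu_i=\delta$. The following facts are well known; see \cite{Ram} for the exact dimensions of the strata.

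\begin{lemma}\label{lem:syzygy}
With this notation:
\begin{enumerate}
\item Every polynomial of degree at most $\delta$ can be written as $\sum_ja_jf_j$, with $\deg a_j\leq\mu_{m-1}$.
\item $\trdeg\QQ(f)\leq m\delta+m(m-1)-(\mu_{m-1}-\mu_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Twist \eqref{eq:syz} by $\cO(\mu_{m-1})$. The left-hand term then has no $H^1$, so $f$ is surjective on global sections.

(2) The first map in \eqref{eq:syz} is an $m\times(m-1)$ matrix whose $i$-th column has degree at most $\mu_i$. After rescaling a column, $f$ is its vector of signed maximal minors. Such matrices form an affine space of dimension $m\sum_i(\mu_i+1)=m\delta+m(m-1)$. This proves the claim when $m=2$.

When $m\geq3$, we may add to the last column the first one multiplied by any polynomial of degree at most $\mu_{m-1}-\mu_1$. This does not change the minors. So every nonempty fiber of the map to minors, over a nonzero vector, has dimension at least $\mu_{m-1}-\mu_1$. The claim follows.
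\end{proof}

\subsection{Reduction of the size}

We first show that a matrix with nearly as many parameters as its type allows has a nearly generic column.

\begin{lemma}\label{lem:column}
Let $M\in\SL_n(k[x])$. Suppose that its first column $v$ has degree $\delta=\delta_1(M)$. Then
\[
\trdeg\QQ(M)\leq\trdeg\QQ(v)+2h(M)-n\delta+n^2-1 .
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the type of $M$, and choose an integer $R>-\lambda_n$. Every lattice $\Lambda\in\Gr^\lambda$ satisfies $x^{-R}\fo^n\subset\Lambda\subset x^\delta\fo^n$. Put
\[
V:=x^\delta\fo^n/x^{-R}\fo^n,\qquad
Z:=\{(\Lambda,\bar v)\in\Gr^\lambda\times V:\ \bar v\in\Lambda/x^{-R}\fo^n\}.
\]
Then $\dim V=n(\delta+R)$. Since $\sum_i\lambda_i=0$, the variety $Z$ is a vector bundle of rank $nR$ over $\Gr^\lambda$.

The vectors with nonzero coefficient of $x^\delta$ form an open subset $V^\circ\subset V$, on which $\SL_n(\fo)$ acts transitively. The projection $Z\to V$ is equivariant. Hence all its fibers over $V^\circ$ are isomorphic, and each has dimension at most
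\[
\dim Z-\dim V=2h(\lambda)-n\delta .
\]
If a matrix has first column $v$, then its lattice contains $v$. The nonempty fibers of \eqref{eq:toGr} have dimension $n^2-1$. So the matrices in $X_\lambda$ with first column $v$ form a $\QQ(v)$-variety of dimension at most $2h(\lambda)-n\delta+n^2-1$. As $M$ is a point of this variety, the lemma follows.
\end{proof}

Recall that $\Delta(M)=\max\{0,2h(M)-r(M)\}$.

\begin{proposition}[Reduction]\label{prop:upper}
There is a constant $B_n$, depending only on $n$, such that every $M\in\SL_n(k[x])$ satisfies
\[
\ell(M)\leq h(M)+B_n\,(1+\Delta(M)).
\]
\end{proposition}

\begin{proof}
Put $\delta=\delta_1(M)$. We use induction on $n$.

Let $n=2$, so that $h(M)=\delta$. After at most $\delta+2$ divisions with remainder, one entry of the first column is zero. The resulting matrix is a product of a constant matrix and an elementary matrix. Hence $\ell(M)\leq\delta+O(1)$.

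Let $n\geq3$. Multiplying $M$ on either side by an element of $\SL_n(k)$ preserves $h$. It changes $\ell$ by $O_n(1)$, and it changes $r$ by $O_n(1)$ by Lemma \ref{lem:rank}(3). We use two such multiplications to normalize $M$.

First, we arrange that the first column $v=(v_1,\dots,v_n)$ has degree $\delta$. It defines a morphism $\PP^1\to\PP^{n-1}$. Since $n\geq3$ and $k$ is infinite, some $k$-point is outside the image. Second, we move this point to $[1:0:\cdots:0]$. Then $f:=(v_2,\dots,v_n)$ has no common factor, and its largest degree is $\delta$. From now on, $h$ and $\Delta$ refer to the normalized matrix.

\smallskip
\emph{Step 1: the syzygies of $f$ have nearly equal degrees.}
By Lemma \ref{lem:rank}(2), we have $\trdeg\QQ(M)\geq2h-\Delta$. Lemma \ref{lem:column} then gives $\trdeg\QQ(v)\geq n\delta-\Delta-n^2+1$. The polynomial $v_1$ has $\delta+1$ coefficients, so
\[
\trdeg\QQ(f)\geq(n-1)\delta-\Delta-n^2 .
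\]
Comparing with Lemma \ref{lem:syzygy}(2) for $m=n-1$, we get $\mu_{n-2}-\mu_1\leq\Delta+2n^2$. Since $(n-2)\mu_1\leq\delta$, the number $e:=\mu_{n-2}$ satisfies
\begin{equation}\label{eq:e}
(n-2)e\leq\delta+(n-2)(\Delta+2n^2).
\end{equation}

\emph{Step 2: elimination.}
By Lemma \ref{lem:syzygy}(1), we can write $1-v_1=\sum_{j\geq2}a_jv_j$ with $\deg a_j\leq e$. Put $A:=\prod_{j\geq2}e_{1j}(a_j)$. The upper left entry of $AM$ is $1$. Another $2(n-1)$ elementary operations clear the rest of its first row and column, and leave $\diag(1,M')$ with $M'\in\SL_{n-1}(k[x])$. Thus
\begin{equation}\label{eq:step}
\ell(M)\leq\ell(M')+3(n-1),\qquad r(M')\geq r(M)-12(n-1).
\end{equation}

\emph{Step 3: the height of $M'$.}
The matrix $M'$ is the Schur complement of the upper left entry of $AM$. Its $j\times j$ minors are therefore the $(j+1)\times(j+1)$ minors of $AM$ that contain the first row and column. By linearity in the first row, these have degree at most $\delta_{j+1}(M)+e$. Summing over $1\leq j\leq n-2$ and using \eqref{eq:e}, we obtain
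\begin{equation}\label{eq:height}
h(M')\leq h-\delta+(n-2)e\leq h+(n-2)(\Delta+2n^2).
\end{equation}

By \eqref{eq:step} and \eqref{eq:height}, we have $\Delta(M')=O_n(1+\Delta)$. Applying the induction hypothesis to $M'$ now gives $\ell(M)\leq h+O_n(1+\Delta)$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
There is a constant $C_n$ such that, over every field $k$ of characteristic $0$, every generic $M\in\SL_n(k[x])$ satisfies
\[
h(M)-\tfrac52n^2\leq\ell_\infty(M)\leq\ell(M)\leq h(M)+C_n .
\]
For a generic matrix of degree $d$, we have $h(M)=\binom n2d$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:genericrank} and Lemma \ref{lem:rank}(1) give the first inequality. Proposition \ref{prop:genericrank} also gives $\Delta(M)\leq5n^2$. So the last inequality follows from Proposition \ref{prop:upper}, with $C_n=B_n(1+5n^2)$.
\end{proof}

The rank estimate applies to other kinds of factors as well. The resulting bounds do not depend on $n$.

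\begin{corollary}\label{cor:other}
Let $M\in\SL_n(k[x])$ be a generic matrix of degree $d$.
\begin{enumerate}
\item If $M$ is a product of $N$ upper or lower unitriangular matrices in $\SL_n(k[x])$, then $N\geq d-10$.
\item If $M$ is a product of $N$ commutators in $\SL_n(k[x])$, then $N\geq d/6-2$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $r(M)\geq n(n-1)d-5n^2$.

(1) Write each factor $U$ as a product of elementary matrices from the same unitriangular group. By \eqref{eq:isotropic}, this word maps to $[U]$ in $\widehat G(k[x])$. So $\Theta(M)$ involves only the differentials of the entries of the factors at $x=0,1$. Hence $r(M)\leq n(n-1)N$.

(2) Let the commutators be $P_iQ_iP_i^{-1}Q_i^{-1}$. Choose elementary words for $P_i$ and $Q_i$, and use the inverse words for their inverses. In a central extension, a commutator does not depend on the choice of lifts. So the resulting word for $M$ maps to
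\[
\prod_i[P_i][Q_i][P_i]^{-1}[Q_i]^{-1}.
\]
Thus $\Theta(M)$ is defined over the field generated by the entries of the $P_i$ and $Q_i$ at $x=0,1$. Hence $r(M)\leq4(n^2-1)N$.

In each case, the stated bound follows because $n\geq2$.
\end{proof}

Finally, we record what the method gives for Problem \ref{prob:small}.

\begin{corollary}\label{cor:small}
Let $n\geq2$.
\begin{enumerate}
\item If $\trdeg k\geq s$, then some $M\in\SL_n(k[x])$ has $\ell_\infty(M)\geq s/2-12$.
\item For all $d$ and $D$, there is a matrix $M\in\SL_n(\ZZ[x])$ of degree $d$ with the following property. Every factorization of $M$ into fewer than $\binom n2d-\frac52n^2$ elementary matrices in $\SL_n(\CC[x])$ has a factor of degree greater than $D$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) We may assume $s\geq3$. Put $d=\lfloor(s-3)/2\rfloor$. The variety $\mathbb G_m^{2d}\times\SL_2$ is rational, so by Lemma \ref{lem:chart} there is a generic $2\times2$ matrix of degree $d$ over $k$. Its stable length is at least $d-10\geq s/2-12$.

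(2) Let $\lambda=(d,\dots,d,-(n-1)d)$. Consider the points of $X_\lambda$ that have a factorization of the stated length with all degrees at most $D$. They form a constructible set defined over $\QQ$. By Theorem \ref{thm:main}, this set contains no generic matrix. So it is not dense in the component of Lemma \ref{lem:chart}. On the other hand, the matrices $M_tg$ with $t\in(\ZZ\setminus\{0\})^L$ and $g\in\SL_n(\ZZ)$ are Zariski dense in that component. One of them has the required property.
\end{proof}

In (2), the matrix depends on $D$. This is why the argument does not answer Problem \ref{prob:small}.

\begin{remark}\label{rem:worst}
The sharp upper bound has been proved for generic matrices only. For an arbitrary matrix of degree at most $d$, one can argue as follows. While the sum of the row degrees is positive, the leading coefficient vectors of the rows are linearly dependent, because the determinant is constant. At most $n-1$ elementary operations then lower this sum. Hence $\ell(M)\leq n(n-1)d+O_n(1)$. Together with Theorem \ref{thm:main}, this determines the largest length in degree $d$ over $\CC$ asymptotically within a factor of $2$. We do not know whether special matrices can be substantially longer than generic ones.
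\end{remark}

\end{document}
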